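\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Varieties with sections of small genus and big degree]{Projective varieties with hyperplane sections of small geometric genus and big degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geqslant 15$ and $k\geqslant 1$ we construct a rational projective $n$-fold whose general hyperplane section has geometric genus $k$ and whose degree exceeds $(k+1)(s_n-1)^2$, where $s_n$ is the Sylvester sequence. So the Castelnuovo--Enriques and Fano--Iskovskikh bounds do not continue to high dimension in the way toric geometry suggests. The excess is a factor doubly exponential in $n$.
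\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $X\subset\mathbb{P}^N$ be an irreducible rational variety of dimension $n\geqslant 2$ over $\mathbb{C}$. Let $k$ be the geometric genus of a resolution of its general hyperplane section. When $k\geqslant 1$, it is a classical problem to bound the degree of $X$ in terms of $k$. For surfaces the answer goes back to Castelnuovo and Enriques:

\begin{theorem}[see \cite{Hartshorne}, \cite{CD}]
\label{theorem:surfaces}
If $n=2$ and $k\geqslant 1$, then either $\deg X\leqslant 4(k+1)$, or $k=1$ and $\deg X=9$.
\end{theorem}

The main source of varieties with $k=1$ is anticanonically embedded Fano varieties. In dimension three they satisfy the bound conjectured by Fano and Iskovskikh:

\begin{theorem}[see {\cite[Theorem 1.5]{Prokhorov}}]
\label{theorem:prokhorov}
A Fano threefold with canonical Gorenstein singularities has anticanonical degree at most $72$. This value is attained only by $\mathbb{P}(3,1,1,1)$ and $\mathbb{P}(6,4,1,1)$.
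\end{theorem}

The threefolds of degree between $64$ and $72$ were studied by Karzhemanov \cite{Karz-1}, \cite{Karz-2}. In both theorems the maximum is attained on toric varieties, and these fit into a series:

\begin{example}[see \cite{ZPW}]
\label{example:toric}
Put $s_1:=2$ and $s_{i+1}:=s_i(s_i-1)+1$, so that the sequence begins $2,3,7,43,1807,3263443$. The lattice simplex
$$
\mathrm{conv}\big(0,\ s_1e_1,\ \ldots,\ s_{n-1}e_{n-1},\ (k+1)(s_n-1)e_n\big)
$$
has $k$ interior lattice points. The corresponding projective toric variety has hyperplane sections of geometric genus $k$, and its degree is $(k+1)(s_n-1)^2$. For $n=3$, $k=1$ it is $\mathbb{P}(6,4,1,1)$.
\end{example}

One is thus led to ask whether, for $n\geqslant 3$ and $k\geqslant 1$,
\begin{equation}
\label{equation:expected}
\deg X\leqslant (k+1)(s_n-1)^2.
\end{equation}

Two forms of this question are well known conjectures. For toric varieties it is the Zaks--Perles--Wills volume conjecture (see \cite{Hensley} and \cite[Conjecture 1.5]{BK}). That conjecture was proved for simplices with $k=1$ in \cite{AKN}, and its three-dimensional case was completed in \cite{LTTZ}. For Fano varieties with canonical Gorenstein singularities, the bound $2(s_n-1)^2$ on the anticanonical degree is Nill's conjecture (see \cite{Nill}, \cite{BKN}). It holds for toric varieties \cite{BKN}, and fourfolds of Picard number one are treated in \cite{BY}.

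Our main result gives a negative answer to the general question.

\begin{theorem}
\label{theorem:main}
Let $k\geqslant 1$.
\begin{enumerate}
\item\label{main-1} For every $n\geqslant 15$ there is a non-degenerate rational variety $X\subset\mathbb{P}^N$ of dimension $n$ whose general hyperplane section has geometric genus $k$, and such that
$$
\frac{\deg X}{(k+1)(s_n-1)^2}\ >\ \frac{1.05^{\,2^{n-5}}}{2\cdot 20^{\,n-4}}\ >\ 1.
$$
\item\label{main-2} For every $n\geqslant 9$ there are a smooth projective rational variety $Y$ of dimension $n$ and a big basepoint-free divisor $L$ on $Y$ such that a general member of $|L|$ has geometric genus $k$ and
$$
\frac{L^n}{(k+1)(s_n-1)^2}\ >\ \frac{2.26^{\,2^{n-4}}}{2\cdot 62^{\,n-3}}\ >\ 1.
$$
\end{enumerate}
Moreover, once $n$ exceeds an absolute constant, both $\deg X$ and $N$ in $(\ref{main-1})$ are greater than $(k+1)(s_n-1)^{2.006}$, and $L^n$ in $(\ref{main-2})$ is greater than $(k+1)(s_n-1)^{2.2}$.
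\end{theorem}

Hence even the exponent $2$ in \eqref{equation:expected} is wrong, and no correcting factor such as $C^n$ or $n!$ restores the inequality.

\begin{remark}
\label{remark:scope}
Theorem~\ref{theorem:main} does not decide either of the two conjectures above: the construction is not toric, and it does not provide anticanonical polarizations. For $k=1$, however, the resolved hyperplane sections $S$ have the same groups $H^i(S,\mathcal{O}_S)$ as a Calabi--Yau variety (see Lemma~\ref{lemma:adjoint}). So Nill's conjecture cannot be deduced from this cohomological information alone. We do not know the smallest dimension in which \eqref{equation:expected} fails.
\end{remark}

Here is the idea. Our varieties are birational to families, over an affine space, of one toric variety. Its polytope is a simplex of normalized volume $q$ with a single interior lattice point. Multiplying a vertex monomial by a function $G$ on the base changes the adjoint form by a power of $|G|$, with exponent a barycentric coordinate of the interior point. We instead twist the family by a $q$-th root of $G$, which gives the smaller exponent $1/q$. The Sylvester recursion can then be started on the base from a larger number than in Example~\ref{example:toric}. This costs a factor exponential in $n$ and gains a doubly exponential one.

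The ingredients have well known precedents. Twisting by a cyclic cover is a standard way to construct fibred Calabi--Yau varieties (see \cite{HS}), and the count of eigenforms follows the pattern of \cite{DM}. The simplex used for $(\ref{main-2})$ is that of the K3 surface with an automorphism of order $66$ (see \cite{Kondo}). Modifications of the last terms of the Sylvester sequence were used for other extremal problems in \cite{ETW}.

The linear systems are defined in Section~\ref{section:auxiliary}. Their genus is computed in Section~\ref{section:genus} and their degree is estimated in Section~\ref{section:degree}.

\section{Notation and conventions}
\label{section:notation}

We work over $\mathbb{C}$.

\begin{itemize}
\item Let $W$ be a finite-dimensional space of rational functions on $\mathbb{C}^n$ with basis $f_0,\ldots,f_N$. We write $\Phi_W:\mathbb{C}^n\dashrightarrow\mathbb{P}^N$ for the associated map and put $\|W\|:=\max_i|f_i|$. A change of basis changes $\|W\|$ by a factor bounded above and below by positive constants.

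\item A \emph{model} of $W$ is a pair $(Y,L)$, where $Y$ is a smooth projective variety birational to $\mathbb{C}^n$ on which $\Phi_W$ is a morphism, and $\mathcal{O}_Y(L)$ is the invertible sheaf of rational functions generated by $W$.

\item For a rational $n$-form $\eta$, we denote by $|\eta|^2$ the associated positive measure. Integrals are taken over a dense Zariski open set where the integrand is defined. The choice of this set is irrelevant.

\item We use multi-index notation: $z^\beta=z_1^{\beta_1}\cdots z_m^{\beta_m}$, and $|u|^{\alpha}=\prod_i|u_i|^{\alpha_i}$ for real $\alpha_i$.
\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

In this Section, $W$ is a space for which $\Phi_W$ is generically finite, and $(Y,L)$ is a model of $W$. Then $L$ is big and basepoint-free.

\begin{lemma}
\label{lemma:adjoint}
The space $H^0(Y,K_Y+L)$ consists of the rational $n$-forms $\eta$ such that
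$$
\int \frac{|\eta|^2}{\|W\|^2}<\infty .
$$
For a smooth $S\in|L|$ one has $p_g(S)=h^0(Y,K_Y+L)$, and $H^i(S,\mathcal{O}_S)=0$ for $0<i<n-1$.
\end{lemma}

\begin{proof}
Near any point of $Y$ some $f\in W$ generates $\mathcal{O}_Y(L)$, and $\|W\|$ is comparable with $|f|$ there. The rational form $\eta/f$ is regular exactly when it is locally square integrable. Since $Y$ is compact, the first claim follows.

As $Y$ is rational, $H^i(Y,\mathcal{O}_Y)=0$ for $i>0$. In particular $H^0(Y,K_Y)=H^1(Y,K_Y)=0$, so the residue map $H^0(Y,K_Y+L)\to H^0(S,K_S)$ is an isomorphism. Finally, $H^i(Y,-L)=0$ for $i<n$ by the Kawamata--Viehweg vanishing theorem, which gives the last claim.
\end{proof}

\begin{lemma}
\label{lemma:degree}
Suppose that $1,f_1,\ldots,f_n\in W$ and that $(f_1,\ldots,f_n):\mathbb{C}^n\dashrightarrow\mathbb{C}^n$ is dominant of degree $\delta$. Then $L^n\geqslant\delta$.
\end{lemma}

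\begin{proof}
Let $X$ be the closure of the image of $\Phi_W$. Then $L^n=\deg\Phi_W\cdot\deg X$. The given map is $\Phi_W$ followed by a linear projection $X\dashrightarrow\mathbb{P}^n$, and the degree of this projection is at most $\deg X$.
\end{proof}

We also need two convergence criteria.

\begin{lemma}
\label{lemma:cone}
Let $\ell:\mathbb{R}^p\to\mathbb{R}$ be a positively homogeneous Lipschitz function. Then $\int_{\mathbb{R}^p} e^{\ell}<\infty$ if and only if $\ell(t)<0$ for all $t\ne 0$.
\end{lemma}

\begin{proof}
If $\ell\geqslant 0$ on a ray, then $\ell$ is bounded below on a tube around this ray, and the tube has infinite volume. Otherwise $\ell(t)\leqslant -c|t|$ for some $c>0$.
\end{proof}

\begin{lemma}
\label{lemma:beta}
Let $\theta_1,\ldots,\theta_m>0$ and $\sum_j\theta_j<\varepsilon<1$. Then
$$
\int_{\mathbb{C}^m}\frac{|y|^{2\theta}}{|1+y_1+\cdots+y_m|^{2\varepsilon}}\,
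\Big|\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_m}{y_m}\Big|^2<\infty .
$$
\end{lemma}

\begin{proof}
On $\mathbb{P}^m$ the density has zeros and poles only along $m+2$ hyperplanes in general position. Near a hyperplane with local equation $t$ it contributes the factor $|t|^{2\lambda-2}$. Here $\lambda=\theta_j$ for $\{y_j=0\}$, $\lambda=1-\varepsilon$ for $\{1+\sum y_j=0\}$, and $\lambda=\varepsilon-\sum\theta_j$ for the hyperplane at infinity. All these numbers are positive.
\end{proof}

\section{Some auxiliary results about twisted monomials}
\label{section:auxiliary}

The two parts of Theorem~\ref{theorem:main} come from one construction, applied to the following two sets of data:
$$
\begin{array}{c|c|c|c|c|c|c|c}
 & r & (a_1,\ldots,a_r) & (\gamma_1,\ldots,\gamma_r) & q & w & h & b_1\\ \hline
\text{case }\mathbf{A} & 4 & (2,3,7,65) & (1,2,4,17) & 2730 & 23 & 64 & 1259\\
\text{case }\mathbf{B} & 3 & (2,3,11) & (1,2,9) & 66 & 5 & 1 & 62
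\end{array}
$$
In both cases $q=a_1\cdots a_r$, and
\begin{equation}
\label{equation:data}
\sum_i\frac{1}{a_i}=1-\frac{w}{q},\qquad
\frac{w}{q}\leqslant\min_i\frac{1}{a_i},\qquad
\sum_i\frac{\gamma_i}{a_i}=2-\frac1q,\qquad
b_1+wh=q+1 .
\end{equation}

Fix $k\geqslant 1$ and $m\geqslant 2$, and let $n:=r+m$. Put $Q_1:=qb_1$ and
$$
b_j:=Q_{j-1}+1,\quad Q_j:=Q_{j-1}b_j\quad (2\leqslant j\leqslant m-1),
\qquad b_m:=(k+1)Q_{m-1}.
$$
Put also
$$
D:=\frac{b_1}{h},\qquad c_j:=\frac{b_j}{D}\quad(1\leqslant j\leqslant m).
$$
Thus $c_1=h$, and all $c_j\geqslant 1$.

\begin{lemma}
\label{lemma:sylvester}
The solutions in positive integers of the inequality
\begin{equation}
\label{equation:sylvester}
\sum_{j=1}^m\frac{\beta_j}{b_j}<\frac1{b_1}+\frac1{Q_1}
\end{equation}
are exactly the $k$ vectors $\beta=(1,\ldots,1,i)$ with $1\leqslant i\leqslant k$.
\end{lemma}

\begin{proof}
For $2\leqslant j\leqslant m-1$ we have $1/b_j=1/Q_{j-1}-1/Q_j$. Hence \eqref{equation:sylvester} is equivalent to
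$$
\sum_{j=1}^{m-1}\frac{\beta_j-1}{b_j}+\frac{\beta_m}{(k+1)Q_{m-1}}<\frac1{Q_{m-1}} .
$$
Since $b_j\leqslant Q_{m-1}$ for $j<m$, this means that $\beta_j=1$ for $j<m$ and $\beta_m\leqslant k$.
\end{proof}

Let $x_1,\ldots,x_r,z_1,\ldots,z_m$ be the coordinates on $\mathbb{C}^n$. Define
$$
G:=1+z_1^{b_1}+\cdots+z_m^{b_m},\qquad
u_i:=\frac{x_i^{a_i}}{G^{\gamma_i}}\quad(1\leqslant i\leqslant r).
$$
The map $(x,z)\mapsto(u,z)$ is generically a Galois cover of degree $q$. Its group $\Gamma$ multiplies each $x_i$ by $a_i$-th roots of unity. We measure growth with the $\Gamma$-invariant functions
$$
\rho:=\max\big(1,|z_1|^{c_1},\ldots,|z_m|^{c_m}\big),\qquad
R:=\max\big(\rho,|u_1|,\ldots,|u_r|\big).
$$
Since $b_j=Dc_j$, we have
\begin{equation}
\label{equation:G}
|G|\leqslant(m+1)\rho^D .
\end{equation}

In case $\mathbf{B}$, let $W$ be the span of $u_1,\ldots,u_r$ and of all monomials $z^\beta$ with $\beta\in\mathbb{Z}_{\geqslant0}^m$ and $\sum\beta_j/c_j\leqslant 1$. In case $\mathbf{A}$, let $W$ be the span of the same functions together with
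$$
g_1:=\frac{x_1x_4^{2}}{G},\qquad
g_2:=\frac{x_2x_4^{9}}{G^3},\qquad
g_3:=\frac{x_3x_4^{17}}{G^5},\qquad
g_4:=\frac{x_4^{4}}{G}.
$$
In both cases $W$ contains $1$ and all $u_i$, $z_j$, so $\Phi_W$ is generically finite. We fix a model $(Y,L)$ of $W$.

\begin{lemma}
\label{lemma:birational}
In case $\mathbf{A}$, the map $\Phi_W$ is birational onto its image.
\end{lemma}

\begin{proof}
The field generated by $W$ contains all $z_j$, and so it contains $G$. From $g_4$ and $u_4$ we obtain $x_4^4$ and $x_4^{65}$, hence $x_4$. Then $g_1,g_2,g_3$ give $x_1,x_2,x_3$.
\end{proof}

The next Lemma shows that adding the $g_i$ does not increase the growth of $W$. This requirement dictates the value of $h$ in case $\mathbf{A}$.

\begin{lemma}
\label{lemma:growth}
There are constants $C_1,C_2>0$ such that
$$
C_1\max\big(|z_1|^h,|u_1|,\ldots,|u_r|\big)\leqslant\|W\|\leqslant C_2R .
$$
\end{lemma}

\begin{proof}
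The first inequality holds because $z_1^h$ and all $u_i$ lie in $W$. For the second, only the functions $g_i$ need to be checked.

Let $\nu\in\mathbb{Z}_{\geqslant0}^r$ and $d\in\mathbb{Z}$. Put $\sigma:=\sum\nu_i/a_i$ and $e:=\sum\nu_i\gamma_i/a_i-d$. If $e\geqslant0$, then by \eqref{equation:G}
$$
\Big|\frac{x^\nu}{G^d}\Big|=\prod_i|u_i|^{\nu_i/a_i}\cdot|G|^{e}\leqslant (m+1)^eR^{\sigma+De}.
$$
We have $R\geqslant1$ and $D=1259/64<20$. So it suffices to check that $e\geqslant 0$ and $\sigma+20e\leqslant1$:
$$
\begin{array}{c|c|c|c|c}
 & g_1 & g_2 & g_3 & g_4\\ \hline
\sigma & 69/130 & 92/195 & 184/455 & 4/65\\
e & 3/130 & 4/195 & 8/455 & 3/65\\
\sigma+20e & 129/130 & 172/195 & 344/455 & 64/65
\end{array}
$$
This proves the Lemma.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}: the genus}
\label{section:genus}

We keep the notation of Section~\ref{section:auxiliary} and treat both cases together. Put
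$$
\Omega:=\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_r}{u_r}\wedge
\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_m}{z_m},\qquad
\eta_\beta:=\frac{x_1\cdots x_r}{G^2}\,z^\beta\,\Omega .
$$

\begin{proposition}
\label{proposition:genus}
The forms $\eta_\beta$, for $\beta=(1,\ldots,1,i)$ with $1\leqslant i\leqslant k$, are a basis of $H^0(Y,K_Y+L)$. In particular, a general member of $|L|$ has geometric genus $k$.
\end{proposition}

\begin{proof}
These forms are linearly independent. By Lemma~\ref{lemma:adjoint}, the Proposition follows from the next two Lemmas.

\begin{lemma}
\label{lemma:exist}
For $\beta$ as in the Proposition, $\int|\eta_\beta|^2/\|W\|^2<\infty$.
\end{lemma}

\begin{proof}
By \eqref{equation:data},
$$
|\eta_\beta|^2=\prod_i|u_i|^{2/a_i}\cdot|G|^{-2/q}\,|z|^{2\beta}\,|\Omega|^2 .
$$
By Lemma~\ref{lemma:growth}, we may replace $\|W\|$ with $\max(|z_1|^h,|u_1|,\ldots,|u_r|)$. The integrand then depends only on $(u,z)$, and we compute in these coordinates.

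Integrate first over $u$. For $A>0$, rescaling $u$ by $A$ gives
$$
\int_{\mathbb{C}^r}\frac{\prod_i|u_i|^{2/a_i}}{\max(A,|u_1|,\ldots,|u_r|)^2}\,
\Big|\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_r}{u_r}\Big|^2=C\,A^{-2w/q}.
$$
The constant $C$ is finite by Lemma~\ref{lemma:cone}. Indeed, since $\sum1/a_i<1$, the function $\sum t_i/a_i-\max(0,t_1,\ldots,t_r)$ is negative for $t\neq0$.

Taking $A=|z_1|^h$, we are left with
$$
\int_{\mathbb{C}^m}|z_1|^{-2wh/q}\,|z|^{2\beta}\,|G|^{-2/q}\,
\Big|\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_m}{z_m}\Big|^2 .
$$
Substitute $y_j:=z_j^{b_j}$. Up to a constant factor, this is the integral of Lemma~\ref{lemma:beta} with $\varepsilon=1/q$ and
$$
\theta_1=\frac{q-wh}{qb_1}=\frac{b_1-1}{qb_1}=\frac1q-\frac1{Q_1},\qquad
\theta_j=\frac{\beta_j}{b_j}\quad(j\geqslant2).
$$
All $\theta_j$ are positive. Lemma~\ref{lemma:sylvester} gives $\sum_{j\geqslant2}\theta_j<1/Q_1$. Hence $\sum_j\theta_j<1/q$, and the integral converges.
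\end{proof}

\begin{lemma}
\label{lemma:only}
Every rational $n$-form $\eta$ with $\int|\eta|^2/\|W\|^2<\infty$ is a linear combination of the $k$ forms in the Proposition.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:growth} we have $\int|\eta|^2/R^2<\infty$, and we use only this weaker condition. It is $\Gamma$-invariant, so we may assume that $\eta\neq0$ is an eigenvector of $\Gamma$.

Choose $\nu\in\mathbb{Z}^r$ such that $x^\nu$ has the same character as $\eta$. Write
$$
\sum_i\frac{\nu_i\gamma_i}{a_i}=d-\varepsilon,\qquad d\in\mathbb{Z},\quad 0\leqslant\varepsilon<1 .
$$
Then $\eta=x^\nu G^{-d}\varphi\,\Omega$ for some $\varphi\in\mathbb{C}(u,z)$, and
$$
|x^\nu G^{-d}|=\prod_i|u_i|^{\nu_i/a_i}\cdot|G|^{-\varepsilon}.
$$
Since $\varepsilon\geqslant0$, inequality \eqref{equation:G} yields
\begin{equation}
\label{equation:torus}
\int_{(\mathbb{C}^*)^n}|\varphi(u,z)|^2\,
\frac{\prod_i|u_i|^{2\nu_i/a_i}}{R^2\rho^{2\varepsilon D}}\,|\Omega|^2<\infty ,
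\end{equation}
where the torus has coordinates $(u,z)$.

The weight in \eqref{equation:torus} is continuous and positive on the torus. So $\varphi$ has no poles there, that is, $\varphi$ is a Laurent polynomial. The weight also depends only on the $|u_i|$ and $|z_j|$. By Parseval's identity, \eqref{equation:torus} therefore holds for each monomial $u^\mu z^\beta$ of $\varphi$ separately.

Fix such a monomial and put $\alpha_i:=\mu_i+\nu_i/a_i$. In the coordinates $t_i=\log|u_i|$ and $v_j=\log|z_j|$, Lemma~\ref{lemma:cone} shows that
$$
\sum_i\alpha_it_i+\sum_j\beta_jv_j
-\max_{i,j}(0,t_i,c_jv_j)-\varepsilon D\max_j(0,c_jv_j)<0
$$
for all $(t,v)\ne0$. We test this inequality on three kinds of vectors.

\begin{itemize}
\item The negatives of the coordinate vectors give $\alpha_i>0$ and $\beta_j>0$ for all $i,j$.

\item The vector $t=(1,\ldots,1)$, $v=0$ gives $\sum\alpha_i<1$. Each $\alpha_i$ is a positive integer multiple of $1/a_i$. If some $\alpha_i$ were at least $2/a_i$, then \eqref{equation:data} would make this sum at least $1-w/q+1/a_i\geqslant1$. Hence $\alpha_i=1/a_i$ for all $i$. It follows that $\nu_i\equiv1\pmod{a_i}$, and so $\varepsilon=1/q$. Moreover, $x^\nu G^{-d}u^\mu=x_1\cdots x_rG^{-2}$.

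\item The vector $t=(1,\ldots,1)$, $v=(1/c_1,\ldots,1/c_m)$ now gives
$$
\sum_j\frac{\beta_j}{c_j}<\frac{w+D}{q}.
$$
Dividing by $D=b_1/h$ and using \eqref{equation:data}, we get
$$
\sum_j\frac{\beta_j}{b_j}<\frac{wh+b_1}{qb_1}=\frac{q+1}{qb_1}=\frac1{b_1}+\frac1{Q_1}.
$$
\end{itemize}

By Lemma~\ref{lemma:sylvester}, $\beta=(1,\ldots,1,i)$ with $1\leqslant i\leqslant k$. So each monomial of $\varphi$ contributes a multiple of one of the $k$ listed forms.
\end{proof}

This establishes Proposition~\ref{proposition:genus}.
\end{proof}

\section{End of the proof of Theorem~\ref{theorem:main}: the degree}
\label{section:degree}

It remains to compare $L^n$ with the degree in Example~\ref{example:toric}.

\begin{proposition}
\label{proposition:degree}
The following inequalities hold:
$$
L^n\geqslant\frac{(k+1)Q_{m-1}^2}{2D^m},\qquad
\dim W\geqslant\frac{(k+1)Q_{m-1}^2}{q\cdot m!\cdot D^m}.
$$
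\end{proposition}

\begin{proof}
We have $qb_1\cdots b_{m-1}=Q_{m-1}$, and so
\begin{equation}
\label{equation:product}
q\,c_1\cdots c_m=\frac{(k+1)Q_{m-1}^2}{D^m}.
\end{equation}
The functions $u_1,\ldots,u_r,z_1^{\lfloor c_1\rfloor},\ldots,z_m^{\lfloor c_m\rfloor}$ lie in $W$ and define a map of degree $q\prod_j\lfloor c_j\rfloor$. Since $c_1=h$ is an integer, Lemma~\ref{lemma:degree} gives
$$
L^n\geqslant q\,c_1\cdots c_m\Big(1-\sum_{j\geqslant2}\frac1{c_j}\Big).
$$
By Lemma~\ref{lemma:sylvester}, $\sum_{j\geqslant2}1/c_j<D/Q_1=1/(qh)<1/2$. Together with \eqref{equation:product}, this proves the first inequality.

For the second, consider the simplex $\{\beta\in\mathbb{R}^m_{\geqslant0}:\sum\beta_j/c_j\leqslant1\}$. It is covered by the cubes $\beta+[0,1]^m$, where $\beta$ runs over its lattice points. So the number of these lattice points is at least its volume $c_1\cdots c_m/m!$, and we conclude by \eqref{equation:product}.
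\end{proof}

\begin{lemma}
\label{lemma:compare}
One has $Q_{m-1}\geqslant Q_1^{2^{m-2}}$ and $s_n-1<s_{r+2}^{2^{m-2}}$.
\end{lemma}

\begin{proof}
This follows from $Q_j>Q_{j-1}^2$, $s_{i+1}<s_i^2$ and $n=r+m$.
\end{proof}

Proposition~\ref{proposition:degree} and Lemma~\ref{lemma:compare} give
\begin{equation}
\label{equation:ratio}
\frac{L^n}{(k+1)(s_n-1)^2}>\frac1{2D^m}\Big(\frac{Q_1}{s_{r+2}}\Big)^{2^{m-1}} .
\end{equation}

\smallskip
\noindent\textbf{Case A.} Here $m=n-4$, $D<20$, and
$$
Q_1=2730\cdot1259=3437070>1.05\cdot3263443=1.05\,s_6 .
$$
Let $X\subset\mathbb{P}^N$, with $N=\dim W-1$, be the closure of the image of $\Phi_W$. By Lemma~\ref{lemma:birational}, the variety $X$ is rational and $\deg X=L^n$. A general hyperplane section of $X$ is birational to a smooth member of $|L|$. So it has geometric genus $k$, by Proposition~\ref{proposition:genus} and Lemma~\ref{lemma:adjoint}.

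The first inequality of $(\ref{main-1})$ now follows from \eqref{equation:ratio}. For the second, take $m=11$, that is, $n=15$. Then
$$
2^{10}\log1.05>49>34>\log(2\cdot20^{11}).
$$
When $m$ increases by one, the left-hand side doubles, while the right-hand side grows by $\log 20<3$. This proves $(\ref{main-1})$.

\smallskip
\noindent\textbf{Case B.} Here $m=n-3$, $D=62$, and
$$
Q_1=66\cdot62=4092>2.26\cdot1807=2.26\,s_5 .
$$
The first inequality of $(\ref{main-2})$ follows from \eqref{equation:ratio}. For $m=6$, that is, $n=9$, we have
$$
2^{5}\log2.26>26>\log(2\cdot62^{6}),
$$
and the inequality persists for larger $m$ for the same reason as before. With Proposition~\ref{proposition:genus}, this proves $(\ref{main-2})$.

\smallskip
Finally, we have $s_6^{0.0032}<1.05$ and $s_5^{0.105}<2.26$. So Lemma~\ref{lemma:compare} gives
$$
Q_{m-1}^2>(s_n-1)^{2.0064}\ \text{ in case }\mathbf{A},\qquad
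Q_{m-1}^2>(s_n-1)^{2.21}\ \text{ in case }\mathbf{B}.
$$
Since $s_n-1\geqslant2^{2^{n-2}}$, any fixed positive power of $s_n-1$ exceeds $2q\cdot m!\cdot D^m$ for large $n$, independently of $k$. The last assertion of Theorem~\ref{theorem:main} therefore follows from Proposition~\ref{proposition:degree}. \qed

\begin{thebibliography}{99}

\bibitem{AKN}
G.~Averkov, J.~Kr\"umpelmann, B.~Nill, \emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. \textbf{274} (2015), 118--166.

\bibitem{BK}
G.~Balletti, A.~M.~Kasprzyk, \emph{Three-dimensional lattice polytopes with two interior lattice points}, arXiv:1612.08918.

\bibitem{BKN}
G.~Balletti, A.~M.~Kasprzyk, B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{BY}
P.~Bie, Z.~Yu, \emph{Sharp anticanonical volume bounds for Gorenstein Fano fourfold of Picard number one}, arXiv:2610.09419.

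\bibitem{CD}
C.~Ciliberto, T.~Dedieu, \emph{Extensions of curves with high degree with respect to the genus}, arXiv:2304.01851.

\bibitem{DM}
P.~Deligne, G.~D.~Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem{ETW}
L.~Esser, B.~Totaro, C.~Wang, \emph{Calabi--Yau varieties of large index}, arXiv:2209.04597.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

\bibitem{Hensley}
D.~Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem{HS}
B.~Hunt, R.~Schimmrigk, \emph{K3-fibered Calabi--Yau threefolds I, the twist map}, Internat. J. Math. \textbf{10} (1999).

\bibitem{Karz-1}
I.~Karzhemanov, \emph{On Fano threefolds with canonical Gorenstein singularities}, arXiv:0805.3927.

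\bibitem{Karz-2}
I.~Karzhemanov, \emph{Fano threefolds with canonical Gorenstein singularities and big degree}, arXiv:0908.1671.

\bibitem{Kondo}
S.~Kond\=o, \emph{Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J. Math. Soc. Japan \textbf{44} (1992), 75--98.

\bibitem{LTTZ}
F.~Liu, J.~Tang, S.~Tao, Z.~Zhang, \emph{The Zaks--Perles--Wills volume conjecture I: three-dimensional lattice polytopes}, arXiv:2611.22337.

\bibitem{Nill}
B.~Nill, \emph{Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. \textbf{37} (2007), 301--320.

\bibitem{Prokhorov}
Yu.~G.~Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. \textbf{196} (2005), 77--114.

\bibitem{ZPW}
J.~Zaks, M.~A.~Perles, J.~M.~Wills, \emph{On lattice polytopes having interior lattice points}, Elem. Math. \textbf{37} (1982), 44--46.

\end{thebibliography}

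\end{document}
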